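\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\C}{{\cal C}}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\B}{{\cal B}}
\newcommand{\hY}{\widehat Y}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}

\begin{document}
\title{The $\phi^4$ model on fuzzy spheres: continuum limit and transition to non-uniform order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the $\phi^4$ matrix model on Madore's fuzzy sphere has a non-uniformly ordered phase, and we locate the transition to it exactly. Let $M$ be the mass and $\pm v$ the minima of the renormalized potential. For large $M$ the field obeys a large deviation principle in which the length of the domain walls competes with an explicit nonlocal term. The order is uniform if $v^2/M>3\ln2$. At this value a first order transition breaks the rotation symmetry and splits the sphere into two hemispheres; the domains become arbitrarily fine as $v^2/M\to0$. The transition persists in the continuum limit, which we construct for all couplings. We also show that the triple point found in simulations does not survive at large matrix size in the variables used there. On the $O(3)$-equivariant fuzzy sphere that Fiore and Pisacane obtain by an energy cutoff, the nonlocal term and the transition are absent, and the continuum limit is the ordinary $\phi^4$ theory on $S^2$.
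\end{abstract}

\section{Introduction}

Noncommuting coordinates were introduced by Snyder \cite{Sny} as a way of regularizing quantum field theory (QFT) without losing continuous symmetries. Fuzzy spaces carry out this idea with finitely many degrees of freedom. On the Fuzzy Sphere (FS) of Madore and Hoppe \cite{Mad,Hop} a scalar field is a hermitean $N\times N$ matrix, and the functional integral is a rotation invariant matrix integral \cite{GKP}. Fiore and Pisacane \cite{FP} (see also \cite{Fio}) obtained a different, $O(3)$-equivariant fuzzy sphere by imposing an energy cutoff on a particle confined near $S^2$, and suggested it as a model geometry for QFT. We call it the Cutoff Sphere (CS). For either sphere the basic question is which interacting theory one obtains as $N\to\infty$.

For the FS this question has a long history. Chu, Madore and Steinacker \cite{CMS} found at one loop a finite nonlocal term that survives as $N\to\infty$, a form of UV/IR mixing \cite{MRS}; see also \cite{DOP}. Gubser and Sondhi \cite{GS} argued, by a self-consistent approximation, that this mixing produces striped phases. Simulations on the FS \cite{Mar,Pan,GMO,KO} do show a non-uniformly ordered phase beside the disordered and the uniformly ordered ones, and the three appear to meet at a triple point. Kov\'a\v cik and O'Connor \cite{KO} considered whether this point might lie at the origin of the phase diagram, and concluded from their data that it does not. They also conjectured that the non-uniform phase is a family of distinct phases. The analytic treatments \cite{Ste,OS,Pol,Tek} rest on approximate actions for the eigenvalues. The constructive results on Moyal spaces \cite{GW,Wan} concern actions modified by an oscillator term. As far as we know, the existence of the non-uniform phase had not been proved, and its boundary had not been computed.

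Here we treat the full matrix integrals on both spheres and obtain three results.
\begin{enumerate}
\item At all fixed couplings the limit $N\to\infty$ exists. On the CS it is the ordinary $\phi^4$ measure. On the FS it differs from that measure exactly by the term of \cite{CMS}, with no further correction (Theorem \ref{cont}).
\item Our main result (Theorems \ref{ldp} and \ref{phases}) describes the ordered phases at large mass $M$, for all $N$ from slightly above $M$ up to infinity. On the FS there is a first order transition at $v^2=3M\ln2$, beyond which the rotation symmetry is broken. We identify the first non-uniform phase and show that infinitely many different patterns follow it. On the CS the order stays uniform.
\item At every fixed point of the quadrant $\tilde b<0<\tilde c$ of the phase diagram of \cite{GMO,KO}, the eigenvalues split equally between the two wells as $N\to\infty$ (Theorem \ref{far}). Hence the limiting diagram has no triple point in that quadrant.
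\end{enumerate}

The first result follows Nelson's method \cite{Nel}. For the second we reduce the integral to a variational problem, in the spirit of \cite{BG} but by means of Talagrand's inequality \cite{Tal}, and then prove a matrix version of the Modica--Mortola theorem \cite{Mod}. The latter has to cover domain walls much thinner than the noncommutativity scale $N^{-1/2}$, for which matrices cannot be replaced by their symbols.

Section \ref{genset} defines the two models. Sections \ref{seccont}, \ref{sectrans} and \ref{secfar} present the three results, and section \ref{Conclu} discusses what remains open. The longer proofs are collected in the Appendix (section \ref{App}).

\section{General setting}
\label{genset}

Let $dx$ be the rotation invariant probability measure on the unit sphere, and $Y_{lm}$ a real orthonormal basis of the space $V_l$ of spherical harmonics of degree $l$. We write $f_l$, $f_{<k}$, $f_{\ge k}$ for the components of $f$ of the indicated degrees. The rotation vector fields are $\nabla_i$, $i=1,2,3$, and $\Delta=-\sum_i\nabla_i^2$.

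Both fuzzy spheres arise from a rotation invariant projection $P$ onto a finite-dimensional space $\Hi$ of wavefunctions on $S^2$. We label them by $\kappa\in\{0,1\}$.
\begin{itemize}
\item FS ($\kappa=1$). Here $\Hi$ is the lowest Landau level in a monopole field. It has dimension $N$ and spin $s=(N-1)/2$, and $\overline x_i:=Px_iP=L_i/(s+1)$.
\item CS ($\kappa=0$). Here $\Hi$ is spanned by the $Y_{lm}$ with $l\le\Lambda:=N-1$, so it has dimension $N^2$. This is the space $\Hi_\Lambda$ of \cite{FP} in the limit of an infinitely narrow confining well.
\end{itemize}
For operators on $\Hi$ we set $\tau=\Tr/\dim\Hi$, $\|A\|^2=\tau(A^\dagger A)$ and $\nabla_iA=i[L_i,A]$. For functions $\|\cdot\|$ is the ${\cal L}^2$ norm. The operator norm and the sup norm are both written $\|\cdot\|_\infty$. For a hermitean triple $B=(B_i)$ we set $\|B\|^2=\sum_i\|B_i\|^2$ and $\|B\|^2_\infty=\|\sum_iB_i^2\|_\infty$. The letters $C,c$ denote positive constants that may change from line to line.

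The map $Tf:=PfP$ and its adjoint $T^*$ are unital, completely positive and equivariant, and they contract both norms. By Schur's lemma $T^*T$ acts on $V_l$ as a number $b_l\in[0,1]$. The space of fields is
$$
\C:=T\Big(\bigoplus_{l<N}V_l\Big).
$$
On the FS it consists of all hermitean matrices. In appendix \ref{A1} we prove

\begin{propo}\label{basic}
On both spheres $1-b_l\le l(l+1)/N$, and $b_l>0$ for $l<N$. On the CS one has moreover $1-b_l\le 2l/N$, and $b_l\ge c$ for $l<N$. For $z\in\C$ and smooth real $f$,
\be
\|[z,Tf]\|\le C\,\|\nabla f\|_\infty\left(\frac{\|\nabla z\|}{N}+\frac{\|z\|}{\sqrt N}\right).\label{comm}
\ee
\end{propo}

Thus $Jf:=\sum_{l<N}b_l^{-1/2}Tf_l$ is an equivariant isometry of $\bigoplus_{l<N}V_l$ onto $\C$. Put $\hY_{lm}=JY_{lm}$. On the FS $\sum_m\hY_{lm}^2=2l+1$, by Schur's lemma. On the CS $\sum_m\hY_{lm}^2\le C(2l+1)$, because $(Tf)^2\le T(f^2)$.

Fix $\lambda,M>0$ and $\rho\in\RR$, and put
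$$
\gamma_l=\frac1{l(l+1)+M^2},\qquad c_n=\sum_{l<n}(2l+1)\gamma_l .
$$
The $\phi^4$ model is the probability measure on $\C$ proportional to $e^{-S(\Phi)}d\Phi$, where
\be
S(\Phi)=\frac12\|\nabla\Phi\|^2+\frac\lambda4\,\|\Phi^2-\rho-3c_N\|^2.\label{action}
\ee
The term $3c_N$ is the usual mass counterterm. The two models have the same free part and differ only in the quartic vertex.

Let $\xi$ be the Gaussian field on $S^2$ with covariance $(\Delta+M^2)^{-1}$, law $\PP$ and expectation $\EE$. Set $W=J\xi_{<N}$. Up to normalization, the model has density $e^{-U}$ with respect to the law of $W$, where
$$
U(\Phi)=\frac\lambda4\|\Phi^2-\rho-3c_N\|^2-\frac{M^2}2\|\Phi\|^2 .
$$

The two spheres are told apart by the tadpole. For a set $\B\subset\{0,\dots,N-1\}$ of degrees let $W_\B$ be the corresponding part of $W$, and define
$$
a_l(\B)=\EE\|[\hY_{lm},W_\B]\|^2,\qquad a'_l(\B)=\tau\Big(\hY_{lm}^2\big(\EE W_\B^2-\EE\,\tau W_\B^2\big)\Big).
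$$
These numbers do not depend on $m$. Let $h_l=\sum_{k=1}^l1/k$, $h_0=0$. In appendix \ref{A2} we prove the following uniform version of the one-loop computation of \cite{CMS}.

\begin{propo}\label{tad}
Let $M$ be bounded below. On the FS $a'_l(\B)=0$ and $0\le a_l(\B)\le4h_l$; moreover $a_l(\{j\ge n\})\to4h_l$ as $M/N\to0$ with $l,n$ fixed. On the CS
$$
a_l(\B)+|a'_l(\B)|\le C\,\frac{l\log N}N\le Ch_l\qquad(l<N).
$$
\end{propo}

Put $\alpha^n_l=a_l(\B)-6a'_l(\B)$ with $\B=\{j\ge n\}$. We use the identity
$$
4\tau(Z^2X^2)+2\tau(ZXZX)=6\tau(Z^2X^2)-\|[Z,X]\|^2
$$
and Schur's lemma. For every $Z=J\psi\in\C$ and $0\le n\le N$ they give
\be
\begin{aligned}
\EE\,U(Z+W_{\ge n})&={\cal V}_n(Z)+e_n,\\
{\cal V}_n(Z)&:=\frac\lambda4\Big[\|Z^2-\rho-3c_n\|^2-\sum_l\alpha^n_l\|\psi_l\|^2\Big]-\frac{M^2}2\|Z\|^2,
\end{aligned}\label{avg}
\ee
with the constant $e_n=(\lambda\rho-M^2/2)(c_N-c_n)+O(\lambda c_N^2)$.

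The numbers $h_l$ define the quadratic form
\be
Q(f):=\sum_lh_l\|f_l\|^2=\sum_{k\ge1}\frac{\|f_{\ge k}\|^2}k=\iint\frac{(f(x)-f(y))^2}{|x-y|^2}\,dx\,dy.\label{Q}
\ee
The last equality holds because $t=|x-y|^2/4$ is uniformly distributed on $[0,1]$, and the Legendre polynomials satisfy $\int_0^1(1-P_l(1-2t))\,dt/t=2h_l$.

\section{Fixed couplings: the continuum limit}
\label{seccont}

In this section and the next, $\lambda/M$, $M/\lambda$, $|\rho|/M$ and $1/M$ stay bounded, and constants may depend on the bounds. Wick products of $\xi$ are defined as mean square limits of those of $\xi_{<n}$.

\begin{theorem}\label{cont}
Fix $\lambda,M>0$ and $\rho\in\RR$. As $N\to\infty$ the law of $J^{-1}\Phi$ converges weakly on the Sobolev space $H^{-1}(S^2)$ to the probability measure proportional to
$$
\exp\left[-\frac\lambda4\int:\!\xi^4\!:dx+\frac{\lambda\rho+M^2}2\int:\!\xi^2\!:dx+\kappa\lambda:\!Q(\xi)\!:\right]d\PP .
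$$
\end{theorem}

For $\kappa=0$ this is the ordinary $\phi^4$ measure on $S^2$. For $\kappa=1$ the last term is the anomaly of \cite{CMS}. The proof (appendix \ref{A3}) also shows that at large $M$ the very high modes can be averaged out by (\ref{avg}):

\begin{propo}\label{reduce}
Let $M$ be large and $n=\min(N,\lceil M^{24}\rceil)$. Put $U=U(W)$ and $U_n={\cal V}_n(W_{<n})+e_n$. For every event $A$, each of the two numbers $\EE[1_Ae^{\EE U-U}]$ and $\EE[1_Ae^{\EE U-U_n}]$ is at most $e$ times the other, plus $e^{-M^4}$.
\end{propo}

\section{Large mass: the transition to non-uniform order}
\label{sectrans}

From now on
$$
\rho=v^2>0,\qquad M^2=2\lambda v^2,
$$
so that $M$ is the mass of the oscillations about the minima $\pm v$. We consider any sequence of parameters such that
\be
M\to\infty,\qquad \frac{v^2}M\to\beta\in(0,\infty),\qquad \frac{M(\log M)^r}N\to0\quad\mbox{for every }r.\label{regime}
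\ee
This allows $M=N^\theta$ for every $0<\theta<1$. It also allows $N$ to grow arbitrarily fast with $M$. The order parameter is the field averaged over a correlation length,
$$
\varphi:=v^{-1}\,(J^{-1}\Phi)_{\le M}\ \in{\cal L}^2(S^2).
$$

\subsection{Convergence to a model of sharp domain walls}

Let $p(f)=\int|\nabla f|\,dx$ denote the total variation. If $\sigma$ takes the values $\pm1$, then $p(\sigma)$ is the length of its domain walls divided by $2\pi$. For such $\sigma$ with $p(\sigma)<\infty$ we define
\be
I(\sigma)=\frac\beta3\,p(\sigma)-\frac\kappa2\,Q(\sigma),\label{I}
\ee
and we set $I=+\infty$ on the rest of ${\cal L}^2(S^2)$. In appendix \ref{A4} we recall that
\be
\|f_{\ge k}\|^2\le C\,\|f\|_\infty\,p(f)/k.\label{tail}
\ee
Hence $Q(\sigma)\le\log(1+p(\sigma))+C$, and $Q$ is continuous on the compact sets $\{\sigma:\sigma^2=1,\ p(\sigma)\le C\}$. Since $p$ is lower semicontinuous, $I$ has compact sublevel sets.

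\begin{theorem}\label{ldp}
Under (\ref{regime}), $\varphi$ satisfies the large deviation principle in ${\cal L}^2(S^2)$ with speed $M^2$ and rate function $I-\min I$. That is, for closed sets $A$ and open sets $O$,
\begin{align*}
\limsup M^{-2}\log{\rm Prob}(\varphi\in A)&\le\min I-\inf_AI,\\
\liminf M^{-2}\log{\rm Prob}(\varphi\in O)&\ge\min I-\inf_OI.
\end{align*}
In particular $\varphi$ lies in any given neighbourhood of the set of minimizers of $I$, except with probability $O(e^{-cM^2})$.
\end{theorem}

Since $N$ may be arbitrarily large, the same holds for the continuum measures of Theorem \ref{cont}.

Let $n$ be as in Proposition \ref{reduce}, and let ${\cal V}={\cal V}_n-\frac94\lambda c_n^2$. For $z,X$ in the space $\C_{<n}$ of fields of degree less than $n$ we define
\be
\F(z,X)=\frac1{M^2}\Big[{\cal V}(vz+X)+\frac{v^2}2\big(\|\nabla z\|^2+M^2\|z\|^2\big)\Big].\label{F}
\ee
The core of the proof is the following deterministic statement, established in appendices \ref{A4}--\ref{A7}.

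\begin{propo}\label{gamma}
Under (\ref{regime}) one has $\F\ge-CM$. There are sets $\Omega=-\Omega\subset\C_{<n}$, with $\PP(W_{<n}\notin\Omega)=o(1/M)$, that have the following properties.

(i) Suppose $X\in\Omega$, $z=Ju\in\C_{<n}$ and $\limsup\F(z,X)\le t<\infty$. Then a subsequence of the $u$ converges in ${\cal L}^2$ to some $\sigma$ with $I(\sigma)\le t$.

(ii) If $I(\sigma)<\infty$, there are $z=Ju\in\C_{<n}$ with $u\to\sigma$ in ${\cal L}^2$ and $\limsup\,\sup_{X\in\Omega}\F(z,X)\le I(\sigma)$.

(iii) $\sup_{X\in\Omega}\|X\|/v\to0$.
\end{propo}

\begin{proof}[Proof of Theorem \ref{ldp}]
Write $X=W_{<n}$ and ${\cal Z}(A)=\EE[1_{\{\varphi(X)\in A\}}e^{-{\cal V}(X)}]$. Both measures in Proposition \ref{reduce} have total mass at least $1$, by Jensen's inequality. So it suffices to prove
$$
\limsup M^{-2}\log{\cal Z}(A)\le-\inf_AI,\qquad\liminf M^{-2}\log{\cal Z}(O)\ge-\inf_OI .
$$

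Suppose that ${\cal Z}(A)\ge e^{-tM^2}$ along a subsequence. Let $\nu$ be the probability measure with density $1_{\{\varphi\in A\}}e^{-{\cal V}}/{\cal Z}(A)$ with respect to the law of $X$, and let $H$ be its relative entropy. Then $-\log{\cal Z}(A)=\int{\cal V}\,d\nu+H$. By Talagrand's inequality \cite{Tal} there is a coupling of $X$ with some $\Psi$ of law $\nu$ such that
$$
\tfrac12\,\EE\big(\|\nabla(\Psi-X)\|^2+M^2\|\Psi-X\|^2\big)\le H .
$$
With $z=(\Psi-X)/v$ this gives $\EE\F(z,X)\le t$. The event $X\notin\Omega$ contributes at least $-o(1)$ to this expectation. Hence there is an outcome with $X\in\Omega$, $\varphi(\Psi)\in A$ and $\F(z,X)\le t+o(1)$. By (i) and (iii), $\varphi(\Psi)$ converges along a further subsequence to some $\sigma$ with $I(\sigma)\le t$. As $A$ is closed, $\inf_AI\le t$.

Now let $\sigma\in O$ with $I(\sigma)<\infty$, and take $z$ from (ii). Eventually $\varphi(vz+X)\in O$ for all $X\in\Omega$. Shifting the Gaussian variable by $vz$ gives
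$$
{\cal Z}(O)\ge\EE\Big[1_\Omega(X)\exp\Big(-M^2\F(z,X)-v\,\tau\big(X(\Delta+M^2)z\big)\Big)\Big].
$$
The last term has mean zero on the symmetric set $\Omega$. Jensen's inequality yields ${\cal Z}(O)\ge\PP(X\in\Omega)\,e^{-M^2(I(\sigma)+o(1))}$.
\end{proof}

\subsection{The ordered phases}

On the CS the only minimizers of $I$ are $\sigma=\pm1$, for every $\beta$. For the FS let $G=0.9159\ldots$ be Catalan's constant, so that $6G/\pi\simeq1.749$, while $3\ln2\simeq2.079$.

\begin{theorem}\label{phases}
Let $\kappa=1$ and $\beta_c=3\ln2$.

(a) If $\beta>\beta_c$, the minimizers of $I$ are the constants $\pm1$, and $\min I=0$.

(b) If $\beta<\beta_c$, no minimizer is rotation invariant.

(c) If $6G/\pi<\beta<\beta_c$, the minimizers are exactly the functions $\sgn({\bf n}\cdot x)$ with ${\bf n}\in S^2$, and $\min I=(\beta-\beta_c)/3$.

(d) For small $\beta$, every minimizer satisfies $c/\beta\le p(\sigma)\le C/\beta$, and $\|\sigma_l\|^2\le C_l/\log(1/\beta)$ for each $l\ge0$.
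\end{theorem}

Thus the free energy $\min I$ has a kink at $\beta_c$, where the limit of $|\tau\Phi|/v$ jumps from $1$ to $0$. In case (c), $\varphi$ converges in law to $\sgn({\bf n}\cdot x)$ with ${\bf n}$ uniformly distributed. By (d) infinitely many non-congruent patterns occur, in line with the conjecture of \cite{KO}.

\begin{proof}
We compute the autocorrelation of $\sigma$ along great circles. (Autocorrelations have been used for other nonlocal isoperimetric problems, see \cite{BBN}.) On a uniformly random great circle let $2k$ be the number of jumps of $\sigma$. Crofton's formula says that the mean $\langle k\rangle$ equals $p(\sigma)$. Let $w(\theta)$ be the fraction of points of the circle at which $\sigma$ differs from its translate by the angle $\theta$. Then $w(\theta)\le\min(k\theta/\pi,1)$, and (\ref{Q}) gives
$$
\frac12Q(\sigma)=\frac12\int_0^\pi\langle w(\theta)\rangle\cot\frac\theta2\,d\theta\le\langle g(k)\rangle,\qquad
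g(k):=\frac12\int_0^\pi\min\Big(\frac{k\theta}\pi,1\Big)\cot\frac\theta2\,d\theta .
$$
The function $g$ is concave, with $g(0)=0$. The integrals $\int_0^{\pi/2}t\cot t\,dt=\frac\pi2\ln2$ and $\int_0^{\pi/4}t\cot t\,dt=\frac G2+\frac\pi8\ln2$ give
$$
g(1)=\ln2,\qquad g(2)=\ln2+2G/\pi .
$$

Since $g(k)\le k\ln2$, we get $I(\sigma)\ge(\beta-\beta_c)p(\sigma)/3$, which proves (a). For $\sigma=\sgn({\bf n}\cdot x)$ almost every circle has $k=1$ and $w(\theta)=\theta/\pi$. So $I(\sigma)=(\beta-\beta_c)/3$, which proves (b).

In case (c) the convex function $\beta k/3-g(k)$ has a strict minimum over the integers $k\ge0$ at $k=1$. Hence $I\ge(\beta-\beta_c)/3$, and equality forces $\langle w(\theta)\rangle=\theta/\pi$ for almost all $\theta$. Then $\iint\sigma(x)\sigma(y)\,x\cdot y\,dx\,dy$ has the same value $1/4$ as for a hemisphere. So for some unit vector ${\bf n}$
$$
\int\sigma(x)\,{\bf n}\cdot x\,dx=\frac12=\int|{\bf n}\cdot x|\,dx,
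$$
whence $\sigma=\sgn({\bf n}\cdot x)$.

For (d) we test $I$ on $\sigma=\sgn\sin(m\vartheta)$, where $\vartheta$ is the polar angle and $m$ is an even integer of order $1/\beta$. Then $p(\sigma)\le m$. Moreover $\sigma$ is the divergence of the vector field $\big(\int_0^\vartheta\sigma\sin\vartheta'd\vartheta'\big)(\sin\vartheta)^{-1}\partial_\vartheta$, whose length is at most $\pi/m$. Hence $\|\sigma_{<k}\|\le\pi k/m$ and $Q(\sigma)\ge\log m-C$, so that $\min I\le\frac12\log\beta+C$.

For any $\sigma$, (\ref{Q}) and (\ref{tail}) give $Q(\sigma)\le(1-\|\sigma_l\|^2)\log(1+p(\sigma))+C_l$. For a minimizer, the number $y=\beta(1+p(\sigma))$ therefore satisfies
$$
\frac y3-\frac12\log y+\frac12\|\sigma_l\|^2\log(1+p(\sigma))\le C_l .
$$
Both claims follow.
\end{proof}

\section{Beyond the transition: disappearance of the triple point}
\label{secfar}

The simulations \cite{GMO,KO} on the FS use the action
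$$
\Tr\Big(\sum_i\phi\,[L_i,[L_i,\phi]]+\tilde b\,N^{3/2}\phi^2+\tilde c\,N^2\phi^4\Big).
$$
In \cite{KO} the triple point is extrapolated to $(\tilde b,\tilde c)\simeq(-0.054,\,0.020)$ at $N=\infty$. The substitution $\Phi=\sqrt{2N}\,\phi$ turns this action into (\ref{action}), up to a constant, with
$$
\lambda=\tilde cN,\qquad\lambda(v^2+3c_N)=-\tilde bN^{3/2}.
$$
By section \ref{sectrans}, at fixed $\tilde b<0$ the transition takes place at
\be
\tilde c=\frac{\sqrt{2|\tilde b|}}{6\ln2}\;N^{-1/4}\,\big(1+o(1)\big).\label{line}
\ee
So the boundary of the uniform phase drifts slowly to the axis $\tilde c=0$. A fixed $\tilde c>0$ corresponds to $\beta\to0$, which lies outside (\ref{regime}). It is covered by the following estimate, proved in appendix \ref{A8}.

\begin{theorem}\label{far}
For every $\delta>0$ there is a constant $C$ with the following property. On the FS let $N^{2/3}\le M\le N/2$, $\lambda\ge\delta N$ and $v\ge C\log(N/M)$. Then, with probability at least $1-e^{-M^2}$,
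$$
\Big\|\frac{\Phi^2}{v^2}-1\Big\|^2\le\frac{C\log(N/M)}{v^2},\qquad\Big(\frac{\tau\Phi}v\Big)^2\le\frac C{\log(N/M)} .
$$
\end{theorem}

At fixed $\tilde b<0<\tilde c$ and large $N$, the equation for $v$ has by continuity a solution with $v^2\sim|\tilde b|\sqrt N/\tilde c$. Then $M$ is of order $N^{3/4}$, and the theorem applies. Therefore {\it the eigenvalue distribution of $\Phi/v$ converges in probability to $\frac12(\delta_1+\delta_{-1})$ at every point of the quadrant}. Neither the uniformly ordered phase nor the disordered one is left there. Our bound on the magnetization decays only logarithmically, so it does not conflict with the data of \cite{KO}, which have $N\le127$.

\section{Final remarks, outlook and conclusions}
\label{Conclu}

The FS and the CS have the same free scalar theory, but the interacting theories differ even at $N=\infty$. With the standard action and the standard counterterm, the energy cutoff of \cite{FP} regularizes the ordinary $\phi^4$ theory. Madore's sphere defines another theory, whose domain walls proliferate when $v^2/M<3\ln2$. The difference comes from Proposition \ref{tad}: the commutators of a slowly varying field with the high modes add up to a finite amount on the FS, and to a vanishing amount on the CS.

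Several questions remain open. In (\ref{regime}) the radius of the sphere diverges in units of the correlation length, while $\lambda/M^2\to0$. This is the window in which the transition occurs, but we make no claim about long range stripe order on the plane at fixed $\lambda/M^2$. We have not identified the minimizers for $\beta\le6G/\pi$. In the scaling where all terms of the action are of order $N^2$, that is with $M/N$ and $v$ fixed, Theorem \ref{far} bounds the magnetization for small $M/N$ and large $v$, but does not show that it vanishes. Finally, on the CS we took an infinitely narrow well and used as fields the projections of functions of degree at most $\Lambda$. It would be natural to treat also the symmetrized polynomials of degree up to $2\Lambda$ of \cite{FP}, and the higher-dimensional spheres of \cite{Fio}.

\section{Appendix}
\label{App}

We use the following standard facts. Let $g_k$ be independent standard Gaussian variables and $X=\sum_kg_kA_k$, with hermitean $d\times d$ matrices $A_k$. Then \cite{Buc,Tro}
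\be
\EE\,\tau X^{2r}\le(2r-1)!!\,\|\EE X^2\|_\infty^r,\qquad\PP(\|X\|_\infty\ge t)\le2d\,e^{-t^2/(2\|\EE X^2\|_\infty)}.\label{matrix}
\ee
A polynomial $f$ in the $g_k$ satisfies the Poincar\'e inequality ${\rm Var}f\le\EE\sum_k(\partial_kf)^2$. If its degree is at most $4$, then $\PP\big(|f|>t(\EE f^2)^{1/2}\big)\le Ce^{-c\sqrt t}$ \cite{Jan}. On $S^2$ one has $\|\nabla e^{-t\Delta}f\|_\infty\le t^{-1/2}\|f\|_\infty$ \cite{BGL}.

We also put $P^\perp=1-P$ and, for real $f$,
\be
H_f:=T(f^2)-(Tf)^2=PfP^\perp fP,\qquad0\le H_f\le\|f\|_\infty^2,\qquad\tau H_f=\sum_l(1-b_l)\|f_l\|^2.\label{Hf}
\ee

\subsection{Proof of proposition \ref{basic}}
\label{A1}

On the FS the $b_l$ are the eigenvalues of the Berezin transform \cite{Ber}. They equal $\prod_{i=1}^l\frac{N-i}{N+i}$ for $l<N$ and vanish otherwise. Hence $1-b_l\le l(l+1)/N$.

On the CS, multiplication by $f\in V_l$ maps the harmonics of degree less than $N-l$ into $\Hi$. The addition theorem then gives $b_l\ge(1-l/N)^2$ for $l<N$. It remains to bound $b_l$ from below for $\Lambda/2\le l\le\Lambda$ and large $\Lambda$. We have
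$$
b_l=\frac1{N^2}\sum_{j,j'\le\Lambda}(2j+1)(2j'+1)\,\frac12\int_{-1}^1P_jP_{j'}P_l\,dt .
$$
If $2r=j+j'+l$ is even and the triangle inequalities hold, Adams' formula gives
$$
\frac12\int_{-1}^1P_jP_{j'}P_l\,dt=\frac{A_{r-j}A_{r-j'}A_{r-l}}{(2r+1)A_r}\ge\frac{A_r^2}{2r+1}\ge\frac c{N^2},\qquad A_k=4^{-k}\binom{2k}k .
$$
Otherwise the integral vanishes. Summing over $\Lambda/2\le j,j'\le\Lambda$ gives $b_l\ge c$.

For (\ref{comm}), regard $z=PzP$ as an integral operator, with its Hilbert--Schmidt norm normalized as before. The kernel of $[z,f]$ is that of $z$ times $f(y)-f(x)$. Since $[z,Tf]=P[z,f]P$,
$$
\|[z,Tf]\|^2\le\frac{\pi^2}4\|\nabla f\|_\infty^2\sum_i\|[z,x_i]\|^2 .
$$
On the FS $\sum_iL_izL_i=s(s+1)z-\Delta z/2$, so that
\be
\sum_i\|[z,x_i]\|^2=2\|z\|^2-2\sum_i\tau(z^\dagger\overline x_iz\overline x_i)=\frac{2\|z\|^2}{s+1}+\frac{\|\nabla z\|^2}{(s+1)^2}.\label{string}
\ee
On the CS write $z=PgP$ with $\|g\|\le C\|z\|$. Then $[z,x_i]=[P,x_i]gP+Pg[P,x_i]$. The contraction $[P,x_i]$ involves only the degrees $\Lambda$ and $\Lambda+1$, which span a space of dimension $4N$. By the addition theorem each of the two terms has squared norm at most $4N\|g\|^2/N^2$. \qed

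\subsection{Proof of proposition \ref{tad}}
\label{A2}

On the FS the matrix $\EE W_\B^2$ is a scalar, so $a'_l=0$. Moreover
$$
\sum_{m'}\hY_{jm'}\hY_{lm}\hY_{jm'}=(2j+1)R_l(j)\hY_{lm},\qquad R_l(j)=(-1)^{l+j+2s}N\begin{Bmatrix}s&s&l\\s&s&j\end{Bmatrix},
$$
see \cite{CMS}. This $6j$ symbol is a Racah polynomial \cite{Wil}:
$$
R_l(j)={}_4F_3(-l,l+1,-j,j+1;\,1,N+1,1-N;\,1)=\sum_{k=0}^lp_{lk}\frac{\pi_k(j)}{t_k(N)}.
$$
Here $P_l(1-2t)=\sum_kp_{lk}t^k$, and
$$
\pi_k(j)=\prod_{i=1}^k\big(j(j+1)-i(i-1)\big),\qquad t_k(j)=\prod_{i=1}^k(j^2-i^2).
$$
Thus $a_l(\B)=2\sum_{j\in\B}(2j+1)\gamma_j(1-R_l(j))$. Each term is nonnegative, being $a_l(\{j\})$, and the term $j=0$ vanishes.

For $k\ge1$ we have $t_k(1)=0$ and
$$
t_k(j+1)-t_k(j)=\frac{k(2j+1)}{j(j+1)}\,\pi_k(j).
$$
So the massless sum telescopes (compare the $6j$ sums in \cite{LMP}):
$$
\sum_{j=1}^{N-1}\frac{2j+1}{j(j+1)}\big(1-R_l(j)\big)=-\sum_{k\ge1}\frac{p_{lk}}k=\int_0^1\frac{1-P_l(1-2t)}t\,dt=2h_l .
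$$
This gives $a_l(\B)\le4h_l$. For fixed $l$ we have $1-R_l(j)\le C_l\,j(j+1)/N^2$. Hence
$$
4h_l-a_l(\{j\ge n\})\le C_l\,\frac{n^2+M^2c_N}{N^2},
$$
which tends to $0$ because $c_N\le\log(1+N^2/M^2)+C$.

On the CS write $\hY_{lm}=Tf$ and $W_\B=T\omega$. Then $\tau H_f\le Cl/N$, and $\EE\,\omega(x)^2\le C\log N$ for all $x$. The commutator $[Tf,T\omega]$ equals $P\omega P^\perp fP$ minus its adjoint, so $a_l(\B)\le C\log N\,\tau H_f$. The operator $D=\EE W_\B^2-\EE\,\tau W_\B^2$ is invariant and traceless, so $T^*D=0$. Therefore $|a'_l(\B)|=|\tau(H_fD)|\le C\log N\,\tau H_f$. \qed

\subsection{Proof of theorem \ref{cont} and of proposition \ref{reduce}}
\label{A3}

For $n\ge2$ let $U_n=\EE[U(W)\,|\,\xi_{<n}]$. This equals ${\cal V}_n(W_{<n})+e_n$ for $n\le N$, and $U$ for $n\ge N$. Both $c_n$ and the $|\alpha^n_l|$ with $l<n$ are at most $C\log n$. Since $\|Z^2-t\|^2\ge(\|Z\|^2-t)^2$, we have ${\cal V}_n\ge-CM^3\log^2n$ on $\C_{<n}$. By (\ref{matrix}), $\EE{\cal V}_n(W_{<n})\le CM^3\log^2n$. Hence
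\be
U_n-\EE U\ge-CM^3\log^2n.\label{low}
\ee

The gradient of ${\cal V}_n$ at $Z=J\psi$ is the projection on $\C_{<n}$ of
$$
\lambda Z^3-(\lambda\rho+3\lambda c_n+M^2)Z-\frac\lambda2\sum_l\alpha_l^nJ\psi_l .
$$
By (\ref{matrix}) its mean square at $Z=W_{<n}$ is at most $CM^4\log^3n$. The modes with $n\le l<2n$ have variance at most $n^{-2}$. The Poincar\'e inequality in these modes gives $\EE(U_{2n}-U_n)^2\le CM^4n^{-2}\log^3n$. Summing dyadically we obtain, uniformly in $N$,
\be
\EE(U-U_n)^2\le CM^4/n,\qquad\PP(|U-U_n|>1)\le Ce^{-cn^{1/4}/M}.\label{dev}
\ee
Decompose the event $|U-U_n|>1$ according to the first $k\ge1$ for which $|U-U_{2^kn}|\le1$. By (\ref{low}) and (\ref{dev}), for $r=1,2$,
\be
\EE\Big[1_{\{|U-U_n|>1\}}e^{r(\EE U-U)}\Big]\le C\sum_{k\ge1}\exp\Big(CM^3\log^2(2^kn)-c\,\frac{(2^kn)^{1/4}}M\Big).\label{nelson}
\ee
The same bound holds with $U_n$ in place of $U$ in the exponent. For $n\ge M^{24}$ and large $M$ the right side is less than $e^{-M^4}$. This proves Proposition \ref{reduce}, which is trivial if $n=N$.

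Now fix the couplings. If $\psi$ has fixed degree, then $\tau(J\psi)^4\to\int\psi^4dx$, by (\ref{Hf}). By Proposition \ref{tad}, $\alpha_l^n\to4\kappa h_l$ for fixed $l,n$. So for fixed $n$ the polynomial $\EE U-U_n$ converges, coefficient by coefficient, to the exponent in Theorem \ref{cont} with $\xi_{<n}$ in place of $\xi$. By (\ref{dev}) these limits converge in mean square as $n\to\infty$, and $\EE U-U$ converges to the same limit as $N\to\infty$.

By (\ref{low}) and (\ref{nelson}) with $n=r=2$, the weights $e^{\EE U-U}$ are bounded in mean square. They therefore converge in mean. Since $\xi_{<N}\to\xi$ in $H^{-1}$ almost surely, the theorem follows. \qed

\subsection{A chain rule for matrices and a compactness estimate}
\label{A4}

In appendices \ref{A4}--\ref{A7} we assume (\ref{regime}) and put $\ell=\log M$. A quantity is called {\it negligible} if it is $O(\ell^{-r})$ for every $r$. Positive powers of $1/M$ and of $M/N$ are negligible.

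For hermitean $z$ put $q=1-z^2$ and
$$
\E=\E(z)=\frac{\|\nabla z\|^2}{2M}+\frac M8\|q\|^2 .
$$
Then
\be
\|\nabla z\|^2\le2M\E,\qquad\big|\|z\|^2-1\big|\le\|q\|\le\sqrt{8\E/M},\qquad\|\nabla z\|\,\|q\|\le2\E.\label{E}
\ee

Let $z_a$ be the eigenvalues of $z$. In an eigenbasis, $[f(z),B]_{ab}=f[z_a,z_b]\,[z,B]_{ab}$, where $f[\cdot,\cdot]$ is the divided difference. In particular, applying a $1$-Lipschitz function to $z$ increases neither $\|\nabla z\|$ nor $\|[z,B]\|$. Let
$$
F(t)=t-t^3/3,\qquad\chi(t)=\max(-1,\min(1,t)),\qquad\tilde z=\chi(z).
$$
The identity $F[t,t']=\frac12(1-t^2)+\frac12(1-t'^2)+\frac16(t-t')^2$ gives
\be
\nabla_iF(z)=\tfrac12\big(q\,\nabla_iz+\nabla_iz\,q\big)+\tfrac16[z,[z,\nabla_iz]].\label{chain}
\ee
Apply this to $\tilde z$, pair it with a hermitean triple $B$, and move one commutator onto $B$. This gives the first of the estimates
\begin{align}
\Big|\sum_i\tau\big(B_i\nabla_iF(\tilde z)\big)\Big|&\le2\E\|B\|_\infty+\tfrac13\|\nabla z\|\,\|[\tilde z,B]\|,\label{ch1}\\
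\Big|\sum_i\tau\big(B_i\nabla_iF(z)\big)\Big|&\le6\E\|B\|_\infty+\tfrac13\|\nabla z\|\,\|[\tilde z,B]\|.\label{ch2}
\end{align}
For the second, the divided differences of $F-F\circ\chi$ are bounded by $|1-t^2|+|1-t'^2|$. By Cauchy--Schwarz they contribute at most $2\|\nabla z\|\,\|q\|\,\|B\|_\infty$.

For a bounded function $g$ of bounded variation,
\be
\int g\,(e^{-t_0\Delta}-e^{-t_1\Delta})g\,dx=\int_{t_0}^{t_1}\!dt\int\nabla g\cdot\nabla e^{-t\Delta}g\,dx.\label{heat}
\ee
Taking $t_0=0$ and $t_1=k^{-2}$ proves (\ref{tail}). We now prove its matrix analog.

\begin{propo}\label{compact}
Let $z=Ju\in\C$ and $\E(z)\le\ell^5$. There is a negligible $\eta$, independent of $z$, such that
\be
\|u_{\ge k}\|^2\le C\,\E(z)/k+\eta\qquad(1\le k\le M).\label{ntail}
\ee
If $\E(z)$ stays bounded, the $u$ are precompact in ${\cal L}^2$. If in addition $u\to\sigma$, then $\sigma^2=1$ and $p(\sigma)\le3\liminf\E(z)$.
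\end{propo}

\begin{proof}
Let $g=\frac32T^*F(\tilde z)$, so that $|g|\le1$ and $\|\nabla g\|\le\frac32\|\nabla z\|$. Since $|t-\frac32F(\chi(t))|\le\frac12|1-t^2|$, we have $\|g-T^*z\|\le\|q\|/2$. Since $T^*z=\sum_lb_l^{1/2}u_l$, we have $\|u-T^*z\|^2\le\|\nabla z\|^2/N$. By (\ref{E}), $\|u-g\|$ is negligible.

Let $f=(f_i)$ be smooth and real. Use (\ref{ch1}) with $B_i=Tf_i$, for which $\|B\|_\infty\le\|f\|_\infty$, and bound $\|[\tilde z,B]\|\le\|[z,B]\|$ by (\ref{comm}). The result is
\be
\Big|\int\nabla g\cdot f\,dx\Big|\le3\E\|f\|_\infty+\eta'\max_i\|\nabla f_i\|_\infty,\qquad\eta'=C\Big(\frac{M\E}N+\sqrt{\frac{M\E}N}\,\Big),\label{dual}
\ee
and $\eta'$ is negligible.

For $f_i=\nabla_ie^{-t\Delta}g$ we have $\|f\|_\infty\le t^{-1/2}$. Since $\nabla_i$ commutes with $\Delta$, also $\|\nabla f_i\|_\infty\le2/t$. So (\ref{heat}), with $t_0=M^{-2}$ and $t_1=k^{-2}$, is at most $6\E/k+4\ell\eta'$. The remaining piece $\int g(1-e^{-t_0\Delta})g\,dx\le M^{-2}\|\nabla g\|^2$ is negligible. This proves (\ref{ntail}), and precompactness follows.

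If $u\to\sigma$, then $g\to\sigma$, so $|\sigma|\le1$. Also $\|\sigma\|=\lim\|z\|=1$, whence $\sigma^2=1$. Finally, pass to the limit in (\ref{dual}) with $f$ fixed and take the supremum over $\|f\|_\infty\le1$.
\end{proof}

\subsection{The set $\Omega$ of typical fluctuations}
\label{A5}

For $X\in\C_{<n}$ put $\Theta_i=\nabla_i\Delta^{-1}(X-\tau X)\in\C$. Then
$$
X=\tau X-\sum_i\nabla_i\Theta_i,\qquad\sum_i\|\nabla\Theta_i\|^2\le\|X\|^2 .
$$
Let $K=\lceil\ell^{20}\rceil$ and $a_l=a_l(\{j<n\})$. We define $\Omega$ as the set of $X$ such that
\be
\|X\|_\infty\le\ell^2,\qquad|\tau X|\le\ell^2/M,\qquad\|\Theta\|_\infty\le\ell^2/M,\label{Om1}
\ee
and such that, for all $f$ of degree at most $K$,
\be
\Big|\,\|[Jf,X]\|^2-\sum_la_l\|f_l\|^2\Big|\le\|f\|^2/\ell.\label{Om2}
\ee
This set is symmetric. It has property (iii) of Proposition \ref{gamma}, because $v$ is of order $\sqrt M$.

Let now $X=W_{<n}$. Since $\log n\le C\ell$, we have $\EE X^2\le C\ell$ and $\sum_i\EE\Theta_i^2\le C\ell/M^2$. The variable $\tau X$ has variance $M^{-2}$. On the FS with $N\le2n^2$, (\ref{matrix}) then shows that (\ref{Om1}) fails with probability at most $Cn^2e^{-c\ell^3}=o(1/M)$.

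In the other cases $b_l\ge c$ for $l<n$. Then $X$ and $\Theta_i$ are the images under $T$ of Gaussian polynomials of degree less than $n$, whose pointwise variances obey the same bounds. By Bernstein's inequality, the sup norm of such a polynomial is at most twice its largest absolute value on a fixed net of $Cn^2$ points. This gives the same failure probability.

For (\ref{Om2}), let $f$ have degree at most $K$. Then $Jf=Tf'$ with $\|\nabla f'\|_\infty\le CK^2\|f\|$, and (\ref{comm}) gives
\be
\|[Jf,A]\|\le CK^2\|f\|\Big(\frac{\|\nabla A\|}N+\frac{\|A\|}{\sqrt N}\Big),\qquad A\in\C.\label{lowcomm}
\ee
Take $\|f\|=1$. Then $\|[Jf,X]\|^2$ is a nonnegative quadratic form in standard Gaussian variables. Its matrix has norm at most $CK^4/N$, by (\ref{lowcomm}), and trace $\sum_la_l\|f_l\|^2\le C\ell$. So its variance is at most $CK^4\ell/N$. Apply Chebyshev's inequality to the $(K+1)^2$ basis vectors and to their pairwise sums, and polarize. It follows that (\ref{Om2}) fails with probability at most $\ell^r/N$ for some fixed $r$. By (\ref{regime}) this is $o(1/M)$.

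\subsection{Proof of proposition \ref{gamma}: the lower bounds}
\label{A6}

Put $z=Ju$ and $z+X/v=J\psi$. Recall that $\lambda v^2=M^2/2$, and that $c_n$ and the $|\alpha_l^n|$ with $l<n$ are at most $C\ell$. Directly from (\ref{F}),
$$
\F\ge\frac{v^2}8(\|\psi\|^2-1)^2-\Big(\frac{v^2}2+C\ell\Big)\|\psi\|^2\ge-CM .
$$
Expanding the quartic term, with $\|zX+Xz\|^2=4\tau(z^2X^2)-\|[z,X]\|^2$, gives the exact identity
\be
\F=\frac{v^2}M\,\E(z)-\frac18\Big(\|[z,X]\|^2+\sum_l\alpha_l^n\|u_l\|^2\Big)-\frac{3v}2\,\tau\big(F(z)X\big)+R,\label{expand}
\ee
where
$$
R=-\frac34\tau(qX^2)+\frac{\tau(zX^3)}{2v}+\frac{\tau X^4}{8v^2}-\frac34c_n(\|\psi\|^2-1)-\frac18\sum_l\alpha^n_l\big(\|\psi_l\|^2-\|u_l\|^2\big).
$$

Let $X\in\Omega$. By (\ref{E}) and (\ref{Om1}), $|R|\le C\ell^8M^{-1/2}(1+\E)$. The term linear in $X$ carries the large factor $v$, so we integrate it by parts:
$$
\tau\big(F(z)X\big)=\tau X\,\tau F(z)+\sum_i\tau\big(\Theta_i\nabla_iF(z)\big).
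$$
Since $F(z)=z(2+q)/3$, we have $|\tau F(z)|\le C(1+\E)$. With (\ref{ch2}) we get
\be
|R|+\frac{3v}2\big|\tau\big(F(z)X\big)\big|\le C\ell^8M^{-1/2}(1+\E)+C\sqrt\E\,M\,\|[\tilde z,\Theta]\|.\label{rest}
\ee
Insert the crude bounds $M\|[\tilde z,\Theta]\|\le2\ell^2$ and $\|[z,X]\|\le2\ell^2\|z\|$ in (\ref{expand}). They give $\F\ge\beta\E/2-C\ell^4$. So if $\F$ is bounded above, then eventually $\E\le\ell^5$.

Assume from now on only that $\E\le\ell^5$ and $X\in\Omega$. By (\ref{ntail}), $\|u_{>K}\|^2\le C\ell^{-15}$. Splitting $z$ at degree $K$ and using (\ref{lowcomm}),
$$
M\|[\tilde z,\Theta]\|\le M\|[z,\Theta]\|\le2\ell^2\|u_{>K}\|+CK^2\ell^2\Big(\frac MN+\frac1{\sqrt N}\Big)\le C\ell^{-5}.
$$
So (\ref{rest}) is $o(1)$. Next, $\|[Ju_{>K},X]\|\le C\ell^{-5}$ and $\|[Ju_{\le K},X]\|\le C\ell^2$. Hence we may replace $u$ by $u_{\le K}$ in the bracket of (\ref{expand}), at a cost $o(1)$. By (\ref{Om2}) we obtain, uniformly in $z$ and $X$,
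\be
\F=\frac{v^2}M\,\E(z)-\frac18\sum_{l\le K}(a_l+\alpha_l^n)\|u_l\|^2+o(1).\label{main}
\ee

By Proposition \ref{tad}, $|a_l+\alpha_l^n|\le Ch_l$, and $a_l+\alpha_l^n\to4\kappa h_l$ for fixed $l$. (On the FS this sum is $a_l(\{j\ge0\})$.) Summation by parts in (\ref{ntail}) gives
\be
\sum_{k\le l\le K}h_l\|u_l\|^2\le C\,\E\,h_k/k+o(1).\label{htail}
\ee
With $k$ fixed and large, (\ref{main}) and (\ref{htail}) yield $\F\ge\beta\E/2-C$. So $\E$ is bounded whenever $\F$ is bounded above. If $\E$ is bounded and $u\to\sigma$, the same two formulas give
\be
\F(z,X)=\beta\,\E(z)-\frac\kappa2\,Q(\sigma)+o(1)\qquad\mbox{uniformly in }X\in\Omega.\label{limit}
\ee
Together with Proposition \ref{compact} this proves (i).

\subsection{Proof of proposition \ref{gamma}: construction of domain walls}
\label{A7}

By (\ref{limit}), for (ii) we need $z=Ju\in\C_{<n}$ with $u\to\sigma$ and $\limsup\E(z)\le p(\sigma)/3$.

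Sets of finite perimeter can be approximated in measure and in perimeter by smooth sets (see e.g. \cite{Mod}). A smooth set has a smooth defining function whose gradient has length at most $1$, with equality on the boundary. Approximate this function in $C^1$ by a polynomial, and fix a small $\epsilon>0$. By a diagonal argument it is enough to treat $\sigma=\sgn d$, where $d$ is a polynomial with
\be
|\nabla d|\le1,\qquad|\nabla d|^2+C_0d^2\ge1-\epsilon\quad\mbox{on }S^2\label{d}
\ee
for some $C_0$, and to show $\limsup\E(z)\le p(\sigma)/(3(1-\epsilon))$. Put $\mu=M/2$.

\medskip\noindent
{\it First case: the CS, or the FS with $n<N$.} Let $f^0=\tanh(\mu d)$. By the coarea formula and $\int_\RR\cosh^{-4}=4/3$,
$$
\frac{\|\nabla f^0\|^2}{2M}+\frac M8\|1-(f^0)^2\|^2\le\frac\mu2\int\frac{dx}{\cosh^4(\mu d)}\le\frac{p(\sigma)}{3(1-\epsilon)}+o(1).
$$
Let $f$ be the image of $f^0$ under the operator $T^*T$ of the CS of size $\lceil n/2\rceil$. Then $f$ has degree less than $n$, $|f|\le1$, and $\|f-f^0\|\le4\|\nabla f^0\|/n=o(M^{-1/2})$.

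Take $z=Tf$. Then $u\to\sigma$, $\|\nabla z\|\le\|\nabla f^0\|$ and $1-z^2=T(1-f^2)+H_f$. It remains to check that $\|H_f\|^2\le\tau H_f=o(1/M)$. On the FS, $\tau H_f\le CM/N$ and $N>M^{24}$. On the CS, (\ref{tail}) gives
$$
\tau H_f\le\frac2N\sum_{k\ge1}\|f^0_{\ge k}\|^2\le\frac CN\sum_{k\ge1}\min\Big(\frac1k,\frac M{k^2}\Big)\le\frac{C\ell}N=o(1/M).
$$

\medskip\noindent
{\it Second case: the FS with $n=N$.} The wall may now be thinner than $N^{-1/2}$, so we apply $\tanh$ after quantizing. Let $A$ be the symmetrized polynomial $d(\overline x)$, and put
$$
B_i=\nabla_iA,\qquad z=\tanh(\mu A),\qquad\Sigma=(\cosh\mu A)^{-1},\qquad y=\mu\,\tau\Sigma^4 .
$$
Note that $1-z^2=\Sigma^2$. Since $\sum_iPx_iP^\perp x_iP=1/(s+1)$, a fixed word in the $\overline x_i$ differs from $T$ of the corresponding monomial by $O(N^{-1/2})$ in operator norm. So (\ref{d}) gives
\be
1-\epsilon-C_0A^2-o(1)\le\sum_iB_i^2\le1+o(1).\label{B}
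\ee
For the same reason $\tau(h(A)\,Tf)\to\int h(d)f\,dx$ for polynomials $h,f$, and hence for continuous $h$. The set $\{d=0\}$ has measure zero, so $T^*z\to\sigma$ weakly. As $b_l\to1$ and $\|u\|\le1=\|\sigma\|$, it follows that $u\to\sigma$ in norm. In the same way
\be
\tau\big(F(z)\Delta A\big)\to\frac23\int\sigma\,\Delta d\,dx\le\frac23\,p(\sigma).\label{calib}
\ee

Two words of lengths $r,r'$ in the $\overline x_i$ have as commutator a sum of at most $rr'$ words of length $r+r'-1$, with coefficients $O(1/N)$. By induction $\|{\rm ad}_A^kB_i\|_\infty\le C\,k!\,(C/N)^k$. Put $D=\mu\,{\rm ad}_A$. For every fixed entire function $h$ of exponential type we get $h(D)B_i=h(0)B_i+O(M/N)$ in operator norm. In an eigenbasis of $A$, the addition formulas for the hyperbolic functions give
$$
\nabla_iz=\mu\,\Sigma B'_i\Sigma,\qquad B'_i:=\frac{\sinh D}D\,B_i=B_i+o(1),
$$
$$
\Sigma^{-1}B'_i\Sigma=\cosh(D)B'_i+\big(\sinh(D)B'_i\big)z=B_i+o(1).
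$$
Hence $\|\nabla z\|^2\le\mu^2\sum_i\tau(\Sigma^4B_i'^2)\le(1+o(1))\mu y$, and so $\E(z)\le(1+o(1))\,y/2$.

To bound $y$, write the left side of (\ref{calib}) as $\sum_i\tau(B_i\nabla_iF(z))$ and use (\ref{chain}). The $B_i$ are fixed polynomials in the $L_j/(s+1)$, so $\|[z,B]\|\le C\|\nabla z\|/N$. The double commutator therefore contributes $O(\|\nabla z\|^2/N)=o(1)\,y$. By (\ref{B}) the other term is
$$
\mu\sum_i{\rm Re}\,\tau\big(\Sigma^4\,(\Sigma^{-1}B'_i\Sigma)\,B_i\big)\ge(1-\epsilon-o(1))\,y-C_0\,\mu\,\tau(\Sigma^4A^2),
$$
and $\mu\,\tau(\Sigma^4A^2)\le C/\mu$. Thus $\limsup y\le2p(\sigma)/(3(1-\epsilon))$, as required. \qed

\subsection{Proof of theorem \ref{far}}
\label{A8}

Here constants depend only on $\delta$. Put $L=\log(N/M)\ge\log2$, so that $c_N=2L+O(1)$. We assume that $v/L$ exceeds a large constant. In (\ref{avg}) we then have $e_n=O(\lambda c_N^2)=O(M^2)$. The hypotheses imply $N\ge8$ and $M^2-N-1\ge M^2/3$.

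\medskip\noindent
{\it Step 1: for every hermitean $z$,}
\be
\EE\|[z,W]\|^2\le(4L+C)\big(\|z\|^2-(\tau z)^2\big).\label{sat}
\ee
We compare the propagator with its expression in the string states $|x\rangle\langle y|$ of Steinacker \cite{SteS}, where $|x\rangle$ are the spin coherent states. The map $A\mapsto N\langle x|A|y\rangle$ embeds $M_N(\CC)$, with the norm $(\Tr A^\dagger A)^{1/2}$, isometrically in a space of square integrable sections over $S^2\times S^2$. Let
$$
k(x,y)=\big[(s+1)^2|x-y|^2+M^2-N-1\big]^{-1}.
$$
By (\ref{string}), the compression to $M_N(\CC)$ of multiplication by $1/k$ is exactly $\Delta+M^2$. The compression of $k$ acts in degree $j$ as a number $k_j$. Since $t\mapsto1/t$ is operator convex, $k_j\ge\gamma_j$. Taking traces,
$$
\sum_j(2j+1)(k_j-\gamma_j)=N^2\iint k\,dx\,dy-c_N\le C .
$$
The trace of the compression of $k$ composed with $A\mapsto zAz$ is
$$
\sum_{j,m}k_j\,\tau(z\hY_{jm}z\hY_{jm})=N^2\iint k(x,y)\langle x|z|x\rangle\langle y|z|y\rangle\,dx\,dy .
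$$
This is nonnegative, because $k$ is a power series in $x\cdot y$ with positive coefficients. As $|\sum_m\tau(z\hY_{jm}z\hY_{jm})|\le(2j+1)\|z\|^2$, we obtain $\EE\,\tau(zWzW)\ge-C\|z\|^2$. Now apply the identity
\be
\EE\|[z,W]\|^2=2c_N\|z\|^2-2\,\EE\,\tau(zWzW)\label{np}
\ee
to $z-\tau z$. This proves (\ref{sat}).

\medskip\noindent
{\it Step 2: the partition function satisfies}
\be
\log\EE\,e^{-U(W)}\ge M^2(L/2-C).\label{Zlow}
\ee
Shift $W$ by $vz$, and use Jensen's inequality and (\ref{avg}) with $n=0$. This gives
$$
-M^{-2}\log\EE\,e^{-U(W)}\le\frac{v^2}M\,\E(z)-\frac18\,\EE\|[z,W]\|^2+C .
$$
We take for $z$ a striped configuration:
$$
z=h(L_3+\theta),\qquad h(t)=\chi\Big(\frac{M^2}N\sin\frac{\pi t}r\Big),\qquad r=\lceil M\rceil,\qquad\theta\in[0,2r].
$$
This diagonal matrix has $O(N/M)$ walls. Each involves $O(N/M)$ entries, with increments $O(M/N)$. Hence $\|\nabla z\|^2\le CN$ and $\|q\|^2\le1-\|z\|^2\le CN/M^2$. It follows that $v^2\E(z)/M\le CN/\lambda\le C$, and that $c_N\|z\|^2\ge2L-C$.

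Let $w(m)$ be the mean of $h(\theta)h(\theta+m)$ over $\theta$. Then $|w|\le1$ and $w(m+r)=-w(m)$. So the mean of $\EE\,\tau(zWzW)$ over $\theta$ is
$$
\sum_j\gamma_j\sum_{|m|\le j}w(m)\le2r\sum_j\gamma_j\le C .
$$
For a suitable $\theta$, (\ref{np}) thus gives $\EE\|[z,W]\|^2\ge4L-C$. This proves (\ref{Zlow}).

\medskip\noindent
{\it Step 3: integration of the modes above $M$.} We use log-concavity to control the error in Jensen's inequality, as in \cite{LMY}. Let $n=\lceil M\rceil$ and $X=W_{\ge n}$, with covariance $\Gamma=(\Delta+M^2)^{-1}$ on $\C_{\ge n}$. Fix $\Psi\in\C_{<n}$. Let $\nu$ be the probability measure with density $e^{-U(\Psi+\cdot)}/{\cal Z}_\Psi$ with respect to the law of $X$.

The function $\tau\Phi^4$ is convex, $\lambda(v^2+3c_N)\le3M^2/4$, and $\Delta\ge M^2$ on $\C_{\ge n}$. So the Hessian of minus the logarithm of the Lebesgue density of $\nu$ is at least $\Gamma^{-1}/8$. For $\zeta\in\C_{\ge n}$, the relative entropy of the law of $X+\zeta$ with respect to $\nu$ is
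$$
H(\zeta)=\log{\cal Z}_\Psi+\EE\,U(\Psi+\zeta+X)+\tfrac12\tau(\zeta\,\Gamma^{-1}\zeta).
$$
Let $\zeta$ minimize this uniformly convex function, and put $vz=\Psi+\zeta$ and $\Phi=vz+X$. Let $U',U''$ denote the derivatives of $U$ along $\C_{\ge n}$.

The logarithmic Sobolev inequality of Bakry and \'Emery \cite{BGL} gives
$$
H(\zeta)\le4\,\EE\big\|\Gamma^{1/2}\big(U'(\Phi)+\Gamma^{-1}\zeta\big)\big\|^2 .
$$
By the choice of $\zeta$ the vector on the right has mean zero. The Poincar\'e inequality and $\Tr(\Gamma U''\Gamma U'')\le\Tr(\Gamma^2U''^2)$ therefore give
$$
H(\zeta)\le4\sum_{l\ge n}\gamma_l^2\sum_m\EE\|U''(\Phi)\hY_{lm}\|^2\le\frac C{M^2}\big(\lambda^2\,\EE\,\tau\Phi^4+M^4\big)\le CM^2(1+\|q\|^2).
$$
Here we used $\sum_m\hY_{lm}^2=2l+1$, and the fact that $U''(\Phi)B$ is the projection of
$$
\lambda(\Phi^2B+\Phi B\Phi+B\Phi^2)-(\lambda v^2+3\lambda c_N+M^2)B .
$$
Now insert (\ref{avg}) and (\ref{sat}) in the formula for $H(\zeta)$, noting that $\EE\|[z,X]\|^2\le\EE\|[z,W]\|^2$. With $t=\tau z=\tau\Psi/v$ we get
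\begin{align*}
\frac{\log{\cal Z}_\Psi}{M^2}-\frac{\|\Psi\|^2}2&\le-\frac{v^2}{32}\|q\|^2+\Big(\frac L2+C\Big)\big(1+\|q\|-t^2\big)+C\\
&\le\frac L2(1-t^2)+C.
\end{align*}

\medskip\noindent
{\it Step 4: conclusion.} Integrate ${\cal Z}_\Psi$ over $\Psi=W_{<n}$. The factor $e^{M^2\|\Psi\|^2/2}$ turns the Gaussian measure of the constant mode into $Mv\,dt/\sqrt{2\pi}$, and $Mv\le CM^2$. From the other modes it produces
$$
\prod_{1\le l<n}\Big(1+\frac{M^2}{l(l+1)}\Big)^{l+1/2}\le e^{CM^2}.
$$
Dividing by (\ref{Zlow}) we obtain
$$
{\rm Prob}\big(|\tau\Phi|\ge t_0v\big)\le\exp\big[M^2(C-Lt_0^2/2)\big],
$$
which gives the second estimate of the theorem.

For the first, put $\rho'=v^2+3c_N$ and note that $\|\Phi^2-\rho'\|\ge((\tau\Phi)^2-\rho')_+$. We use one half of the potential to pay for the event and the other half to make the integral over the constant mode converge. The product above, extended to all $l<N$, is at most $e^{CM^2L}$. By (\ref{Zlow}),
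$$
{\rm Prob}\big(\|\Phi^2-\rho'\|^2\ge t_0v^4\big)\le\exp\big[M^2(CL-t_0v^2/16)\big].
$$
Take for $t_0$ a large multiple of $L/v^2$. Since $(\rho'-v^2)^2/v^4\le CL/v^2$, the first estimate follows. \qed

\end{document}
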